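\documentclass[nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}
\title{Three-loop pressure of cold and dense QCD in a very strong magnetic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the pressure of cold, dense and massless quark matter in a magnetic field through three loops, i.e. to order $\alpha_s^2$, keeping all Landau levels in the loops. The result holds whenever only the lowest level is occupied, $\mu_f^2<2q_fB$, and does not require $\mu_f^2\ll q_fB$. Boost invariance along the field removes the density dependence of the two-loop diagram and of all three-loop diagrams but one. The remaining ring diagram reduces to a finite integral of dilogarithms. It is the first interaction correction in the chiral limit. It vanishes in the lowest-Landau-level approximation, although its size relative to the free pressure is not suppressed by any power of $B$. We show that it brings the speed of sound strictly below the causal value of the magnetic bag model. Adding the two-loop mass terms gives an equation of state for physical quark masses that extends the existing two-loop one.
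\end{abstract}

\maketitle

\section{Introduction}

The equation of state of quark matter in a magnetic field enters the description of magnetars \cite{Kaspi} and of the phase diagram of quantum chromodynamics (QCD). At low temperature and high density the sign problem blocks lattice simulations, which leaves the weak-coupling expansion as the controlled tool. Without a field, the pressure has been known to three loops since the work of Freedman and McLerran \cite{FM}, and it has just been extended to four loops \cite{four}.

Much less is known in a strong field. Blaizot, Fraga and Palhares \cite{BFP} computed the two-loop pressure in the lowest-Landau-level (LLL) approximation. Fraga, Palhares and Restrepo \cite{FPR} evaluated it for cold matter with physical quark masses in the window $m_s\ll\mu_q\ll\sqrt{eB}$. Their exchange term is proportional to $m_f^2$. In the chiral limit no interaction effect is left, and the equation of state is that of Zel'dovich, with speed of sound $c_s=1$. They expected the series to converge well, and pointed to the inclusion of higher Landau levels as the outstanding technical problem.

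Later work has addressed Taylor coefficients in the same approximation \cite{FPR2} and one-loop hard-dense-loop resummations in the LLL \cite{HDL}. Two-loop results also exist for the weak-field response \cite{Ferreira} and for the screening mass of hot matter at finite field \cite{Haque}. We are not aware of a complete three-loop result for cold magnetized matter.

In this paper we provide that result for massless quarks, with all virtual Landau levels included. It is given in Eqs. (\ref{series}) and (\ref{dilog}), and it covers every chemical potential below the first excited level. For symmetric three-flavor matter with $\mu^2\ll eB$ it reads
\begin{equation}
P=\frac{eB\mu^2}{\pi^2}\left[1-\kappa\left(\frac{\alpha_s}{\pi}\right)^2+\dots\right],\qquad 0.067<\kappa<0.072 .
\label{intro}
\end{equation}
The correction comes entirely from virtual transitions to higher levels. The LLL approximation therefore fails at order $\alpha_s^2$, however large the field is.

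We use several known ideas. Finite-density loops can be cut into forward amplitudes \cite{cut}, and Lorentz invariance constrains the interactions of a Fermi liquid \cite{BaymChin}. For massless fermions in $1+1$ dimensions the chemical potential can be absorbed into a chiral rotation \cite{rot}, and accordingly the massless LLL polarization tensor does not depend on the density \cite{LLLpol}. The polarization tensor with all levels is also known \cite{fullpol}; we derive the compact form that we need. The closest interacting calculation for dense QED in a field that we know of is that of Gorbar, Miransky, Shovkovy and Wang \cite{GMSW}, which is of first order in the coupling and in a weak field.

As in Ref. \cite{FPR}, we treat the field as external, compute the longitudinal pressure, and ignore nonperturbative pairing.

The paper has the following structure. Section \ref{sec:pressure} contains the three-loop calculation. Section \ref{sec:results} evaluates it for very strong fields and examines gluon screening. Section \ref{sec:bag} treats the speed of sound, and Section \ref{sec:mass} restores the quark masses. Section \ref{sec:outlook} summarizes the results and their limits.

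\section{Pressure to three loops with all Landau levels}
\label{sec:pressure}

Let $q_f$ and $s_f=\pm1$ be the magnitude and the sign of the charge of flavor $f$. We write $b_f=q_fB$ and $d_A=N_c^2-1$. Throughout, $P$ is the pressure at $T=0$ minus its value at zero chemical potentials in the same field. Until Section \ref{sec:mass} the quarks are massless and
\begin{equation}
|\mu_f|<\sqrt{2b_f}\quad\text{for all } f .
\label{domain}
\end{equation}
The one-loop term is then
\begin{equation}
P_{\rm free}=\frac{N_c}{4\pi^2}\sum_f b_f\mu_f^2 .
\label{free}
\end{equation}

\subsection{Quark loops at finite density}

For any four-vector we define $X_\pm=X_0\pm X_z$ and $X^\sigma=X_x+i\sigma X_y$, with $\sigma=\pm1$. In Euclidean space $X_0=iX_4$. A rotation in the $(4,z)$ plane, which is the continuation of a boost along the field, acts as $X_\pm\to e^{\pm i\theta}X_\pm$.

Each flavor splits into two Weyl fermions. We label them by $\eta=\pm$, the product of $s$ and the chirality, and drop the flavor index for now. Let $a=(\hat p_x+is\hat p_y)/\sqrt{2b}$, where $\hat{\bf p}$ is the kinetic momentum, so that $[a,a^\dagger]=1$. After a constant change of spinor basis, the Weyl operator in a gluon field is $S^{-1}-V$, with
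\begin{equation}
S^{-1}=\begin{pmatrix}p_{-\eta}&-\sqrt{2b}\,a^\dagger\\-\sqrt{2b}\,a&p_\eta\end{pmatrix},\qquad
V=g\begin{pmatrix}A_{-\eta}&-A^{-s}\\-A^{s}&A_\eta\end{pmatrix},
\label{SV}
\end{equation}
and $p_0=\mu+iP_4$. The LLL state $|0\rangle$ has only an upper component, which is annihilated by $a$. Its degeneracy is $b/2\pi$ per unit area and its propagator is $1/(p_0-\eta p_z)$, so it moves in the direction $\eta$. A level $n\ge1$ has the denominator $p_+p_--2bn$.

In the domain (\ref{domain}) the levels $n\geq1$ are holomorphic in $p_0$, and only the LLL pole violates the Cauchy--Riemann equation:
\begin{equation}
\left(\partial_\mu+i\partial_{P_4}\right)S=2\pi\,\delta(P_4)\,\delta(\mu-\eta p_z)\,|0\rangle\langle0| .
\label{CR}
\end{equation}
We apply this to the quark contribution to the gluon action, $\Gamma=\sum_{j\geq2}{\rm Tr}(SV)^j/j$. The term $j=1$ is absent by color. The integrands fall at least as $P_4^{-2}$, so the total derivative in $P_4$ drops out. Integrating over the chemical potential gives
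\begin{equation}
\Gamma[A;\mu]-\Gamma[A;0]=\frac{b}{4\pi^2}\int_0^\mu dp\;{\cal M}[A;p],\qquad
{\cal M}=\sum_{j\ge2}\langle0|V(SV)^{j-1}|0\rangle ,
\label{cut}
\end{equation}
where the color trace and the volume factor are understood. This is the forward amplitude of an LLL quark of energy $p$, integrated over the Fermi sea. It is ultraviolet finite at fixed gluon momenta. If $Q$ is the gluon momentum absorbed up to a given point of the chain, the propagator at that point is
\begin{equation}
S^{-1}=\begin{pmatrix}Q_{-\eta}&-\sqrt{2b}\,a^\dagger\\-\sqrt{2b}\,a&Q_\eta+2p\end{pmatrix}.
\label{chain}
\end{equation}

\subsection{A selection rule}

Equation (\ref{chain}) has two useful properties.

First, the LLL propagator $1/Q_{-\eta}$ does not contain $p$. The other denominators are $-(Q_\parallel^2+2bn-2pQ_{-\eta})$, with $Q_\parallel^2=Q_4^2+Q_z^2=|Q_\pm|^2$, and
\begin{equation}
|2pQ_{-\eta}|\le\frac{|p|}{\sqrt{2b}}\,\big(Q_\parallel^2+2bn\big),\qquad n\geq1 .
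\label{bound}
\end{equation}
Hence ${\cal M}$ is holomorphic in the complex disc $|p|<\sqrt{2b}$, and its geometric expansion converges uniformly in the gluon momenta.

Second, rotate the gluon field by $\theta$ and at the same time let $p\to e^{i\eta\theta}p$. With $\Omega={\rm diag}(e^{-i\eta\theta/2},e^{i\eta\theta/2})$ we have $S^{-1}\to\Omega S^{-1}\Omega$ and $V\to\Omega V\Omega$. Only the two outer factors of $\Omega$ survive in the chain, so
\begin{equation}
{\cal M}\to e^{-i\eta\theta}{\cal M}.
\label{cov}
\end{equation}
The measure $dp$ compensates this phase. Thus Eq. (\ref{cut}) is invariant if the rotation is accompanied by $\mu\to e^{i\eta\theta}\mu$.

Now give each Weyl fermion its own chemical potential $\mu_{f,\eta}$ and integrate over the gluons. The gluon action and the vacuum quark loops are invariant under the rotation. Each diagram is therefore a holomorphic function that is invariant under $\mu_{f,\eta}\to e^{i\eta\theta}\mu_{f,\eta}$. This gives the selection rule: \emph{every monomial in its Taylor series has the same degree in the $\mu_{f,+}$ as in the $\mu_{f,-}$}. A closed quark line carries a single $\mu_{f,\eta}$. A diagram with only one quark loop is therefore independent of the density.

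We must check that the gluon integrations do not spoil this argument. In the ultraviolet we use higher covariant derivatives \cite{Slavnov}, with a Feynman-type gauge in which the propagator is proportional to $\delta_{\mu\nu}$. This regulator is rotation invariant and leaves the four-dimensional quark line unchanged. The one-loop divergences that it does not remove are those of the vacuum and are regulated covariantly. Diagrams with counterterms obey the same rule.

For the infrared we go through the diagrams. Apart from the two-loop exchange diagram, there are four classes:
\begin{itemize}
\item[(a)] one quark loop with two gluon lines, crossed or uncrossed;
\item[(b)] one quark loop attached to a three-gluon vertex;
\item[(c)] a ring of one quark bubble and one gluon or ghost self-energy;
\item[(d)] a ring of two quark bubbles.
\end{itemize}
In the crossed diagram and in (b), the cut leaves simple poles $1/Q_{-\eta}$ in distinct momenta. There are at most three of them in two two-dimensional variables, so they are locally integrable. The region where all gluon momenta are of size $\lambda\to0$ contributes $\lambda^{8-4-3}$ in (a) and $\lambda^{8+1-6-2}$ in (b). A single soft gluon contributes $\lambda^{4-2-1}$. All of these vanish.

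The uncrossed diagram is proportional to ${\rm Tr}(S\Sigma)^2$, where $\Sigma$ is the one-loop quark self-energy. It has a doubled propagator, and such diagrams can produce extra terms as $T\to0$ \cite{KL}. This does not happen here. By translation and rotation symmetry, $\Sigma$ is diagonal in the Landau index. In its LLL entry, an intermediate LLL quark couples to $A_{-\eta}$ at both vertices, and $\langle A_{-\eta}A_{-\eta}\rangle=0$ in Feynman gauge. Only the levels $n\geq1$ contribute, so this entry is holomorphic in $p_0$.

On the line $p_0=\eta p_z=p$ the same entry is a chain of the type ${\cal M}$. Equation (\ref{cov}) then gives $\Sigma(e^{i\eta\theta}p)=e^{-i\eta\theta}\Sigma(p)$, which for a holomorphic function forces $\Sigma(p)=0$. So $\Sigma$ cancels the LLL pole. The doubled line has no pole to cut, and it is no more singular than a simple one when another line is cut.

It follows that classes (a) and (b) do not contribute to $P$. The exchange diagram and classes (c) and (d) involve only the gluon self-energy, which we now compute.

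\subsection{Matter part of the gluon self-energy}

For a gluon of momentum $K$ we define
\begin{equation}
x=K_\parallel^2=-k_+k_-,\qquad y=k_\perp^2,\qquad K^2=x+y,\qquad v=\frac{y}{x+y},
\end{equation}
and
\begin{equation}
w_n=e^{-y/2b}\frac{(y/2b)^n}{n!},\qquad
G_l(x,y)=\sum_{n=0}^\infty\frac{w_n}{[x+2b(n+1)]^l}.
\label{G}
\end{equation}
Take $\eta=+$, and let $\hat n=a^\dagger a$ and $\nu=k_-(k_++2p)$. The inverse of Eq. (\ref{chain}) is
\begin{equation}
S=\begin{pmatrix}k_++2p&\sqrt{2b}\,a^\dagger\\\sqrt{2b}\,a&k_-\end{pmatrix}
\begin{pmatrix}(\nu-2b\hat n)^{-1}&0\\0&(\nu-2b\hat n-2b)^{-1}\end{pmatrix}.
\end{equation}
The plane wave of the gluon turns the oscillator ground state into a coherent state. Its eigenvalue of $\sqrt{2b}\,a$ is $k^s$, and its occupation probabilities are the $w_n$. Using $2b(n+1)w_{n+1}=yw_n$, the expectation value of $S$ in this state is
\begin{equation}
\langle S\rangle=\frac1{k_-}\begin{pmatrix}1&0\\0&0\end{pmatrix}
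-\frac{G_1(x-2pk_-,y)}{k_-}\begin{pmatrix}y&k_-k^{-s}\\k_-k^{s}&k_-^2\end{pmatrix}.
\end{equation}
The second matrix has rank one. Write $\bar A_\pm=A_\pm(-K)$ and $\bar A^\sigma=A^{-\sigma}(-K)$, and introduce the gauge-invariant combinations
\begin{equation}
F_\eta^\sigma=k_{-\eta}A^\sigma-k^\sigma A_{-\eta},\qquad
\bar F_\eta^\sigma=k_{-\eta}\bar A^\sigma-k^{-\sigma}\bar A_{-\eta}.
\end{equation}
Contracting $\langle S\rangle$ with $(\bar A_-,-\bar A^s)$ and $(A_-,-A^s)^T$ gives
\begin{equation}
\frac{1}{k_-}\left[\bar A_-A_--G_1(x-2pk_-,y)\,\bar F^s_+F^s_+\right].
\end{equation}
The crossed amplitude follows from $K\to-K$, and the first term cancels in the sum. The case $\eta=-$ follows from exchanging the lower indices $+$ and $-$.

We now include the color factor $g^2/2=2\pi\alpha_s$ and sum over flavors. For each gluon color, Eq. (\ref{cut}) gives the matter part of the self-energy, $\delta\Pi=\delta\Pi_++\delta\Pi_-$, as
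\begin{equation}
\bar A\,\delta\Pi_\eta\,A=\sum_\sigma\Pi^\sigma_\eta\,\bar F^\sigma_\eta F^\sigma_\eta,\qquad
\Pi^\sigma_\eta=-\frac{\alpha_s}{2\pi k_{-\eta}}\sum_fb_f\int_0^{\sigma s_f\mu_f}\!dp\;G^f_1(x-2pk_{-\eta},y).
\label{Pi}
\end{equation}
By Eq. (\ref{bound}) we may expand in $p$:
\begin{equation}
\Pi^\sigma_\eta=-\frac{\alpha_s}{2\pi}\sum_{l\ge1}\frac{\sigma^l\,2^{l-1}}{l}\,k_{-\eta}^{\,l-2}\,W_l,\qquad
W_l(x,y)=\sum_fb_f\,(s_f\mu_f)^l\,G^f_l(x,y).
\label{W}
\end{equation}
The pole of the $l=1$ term cancels in the sum over $\sigma$, and $\delta\Pi=O(K)$ at small $K$.

As a check, take ${\bf k}=0$ and a small frequency $\omega$. Then $W_1=\frac12\sum_fs_f\mu_f$, and
\begin{equation}
\delta\Pi_{xy}=-i\omega\,\frac{\alpha_s}{\pi}\sum_fs_f\mu_f=-i\omega\,\frac{g^2}{2}\sum_f\frac{s_fn_f}{N_cb_f},
\label{Hall}
\end{equation}
where $n_f=N_cb_f\mu_f/2\pi^2$. This is the classical Hall response, with the correct coefficient.

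\subsection{The ring diagram}

With the gluon propagator $D$, the diagrams that remain are
\begin{equation}
-\frac{d_A}{2}\int_K{\rm tr}\,(D\,\delta\Pi)+\frac{d_A}{2}\int_K{\rm tr}\,(D\,\delta\Pi\,D\,\Pi_{\rm vac})+\frac{d_A}{4}\int_K{\rm tr}\,(D\,\delta\Pi)^2 .
\label{rings}
\end{equation}
Here $\Pi_{\rm vac}$ is the one-loop self-energy at zero density, including quarks, gluons and ghosts. The measure is $\int_K=(16\pi^2)^{-1}\int_0^\infty dx\,dy$ times an average over angles. Since $\delta\Pi=O(K)$ and $\Pi_{\rm vac}$ is bounded at small $K$, all three terms are infrared finite.

The selection rule removes the first two terms, and also the products $\delta\Pi_\eta\,\delta\Pi_\eta$ in the third. One can see this directly, since each of their integrands is a sum of positive powers of $k_{-\eta}$ times functions of $x$ and $y$. In particular, the massless two-loop term vanishes with all Landau levels included.

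For the mixed product we use $\langle A^\sigma\bar A^{\sigma'}\rangle=2\delta_{\sigma\sigma'}/K^2$ and $\langle A_\pm\bar A_\mp\rangle=-2/K^2$, which give
\begin{equation}
\langle F^\sigma_\pm\bar F^{\sigma'}_\mp\rangle=-\frac{2}{K^2}\left(x\,\delta_{\sigma\sigma'}+k^\sigma k^{-\sigma'}\right).
\label{FF}
\end{equation}
The product of the two contractions in the ring is $4$ for $\sigma'=\sigma$ and $4v^2$ for $\sigma'=-\sigma$. The whole three-loop pressure is therefore
\begin{equation}
P_3=2d_A\int_K\sum_\sigma\Pi_+^\sigma\left(\Pi_-^\sigma+v^2\,\Pi_-^{-\sigma}\right).
\end{equation}
We insert Eq. (\ref{W}). The angular average of $k_-^{l-2}k_+^{l'-2}$ is $\delta_{ll'}(-x)^{l-2}$, so
\begin{equation}
P_3=\frac{d_A\alpha_s^2}{16\pi^4}\sum_{l\geq1}\frac{(-1)^l\,4^{l-1}}{l^2}\int_0^\infty\!dx\,dy\;x^{l-2}\left[1+(-1)^lv^2\right]W_l^2 .
\label{series}
\end{equation}

Every integral converges. For $l=1$, the factor $(1-v^2)/x=(1+v)/K^2$ is integrable. At large $K$ the weights $w_n$ concentrate at $2bn\simeq y$, so $G_l=O(K^{-2l})$. By Eq. (\ref{bound}), the terms with $l\geq2$ are bounded by a geometric series of ratio $\max_f\mu_f^2/2b_f<1$. We can thus remove the regulator and sum under the integral:
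\begin{equation}
P_3=\frac{d_A\alpha_s^2}{64\pi^4}\sum_{f,f'}b_fb_{f'}\int_0^\infty\frac{dx\,dy}{x^2}\sum_{n,n'\geq0}w^f_n\,w^{f'}_{n'}\left[\Li(-z)+v^2\Li(z)\right],
\label{dilog}
\end{equation}
where
\begin{equation}
z=\frac{4x\,s_fs_{f'}\,\mu_f\mu_{f'}}{[x+2b_f(n+1)]\,[x+2b_{f'}(n'+1)]},\qquad |z|<1 .
\end{equation}

The sum $P=P_{\rm free}+P_3$ is the complete pressure through order $\alpha_s^2$ in the domain (\ref{domain}). There is no term of order $\alpha_s$, so $P_3$ does not depend on the renormalization scheme. The integrals are dominated by $K^2\sim eB$, which sets the scale of the coupling.

All denominators in Eq. (\ref{G}) belong to excited levels. If only LLL propagators are kept, the direct and crossed amplitudes cancel, and $\delta\Pi$ and $P_3$ vanish.

\section{Results for the pressure}
\label{sec:results}

\subsection{Very strong fields}

For $\mu_f^2\ll b_f$ the term $l=1$ dominates Eq. (\ref{series}). It is never positive, and it scales as $eB\mu^2$, like the free pressure. To evaluate it we use
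\begin{equation}
G_1=\frac1{2b}\int_0^1du\,\exp\left\{-\frac{K^2}{2b}\big[t-v(t-u)\big]\right\},\qquad t=-\ln(1-u),
\end{equation}
which follows from expanding in $y(1-u)$. With $dx\,dy=K^2dK^2dv$, the integral over $K^2$ is elementary:
\begin{equation}
P_3=-\frac{d_A\alpha_s^2}{32\pi^4}\sum_{f,f'}s_fs_{f'}\,\mu_f\mu_{f'}\;b_f\,c(b_f/b_{f'})+O(\alpha_s^2\mu^4),
\label{lead}
\end{equation}
\begin{equation}
c(\rho)=\int_0^1dv\,(1+v)J(v),\qquad J(v)=\left\langle\frac1{{\cal T}-v\Delta}\right\rangle .
\end{equation}
Here ${\cal T}=t+\rho t'$, ${\cal U}=u+\rho u'$ and $\Delta={\cal T}-{\cal U}\geq0$. The brackets denote the average over $u,u'\in(0,1)$. Since $c(1/\rho)=\rho\,c(\rho)$, the physical charges require only $c_1=c(1)$ and $c_2=c(2)$.

These constants can be bounded analytically. Let $j_k=\langle\Delta^k/{\cal T}^{k+1}\rangle$, and write
\begin{equation}
J(v)=j_0+j_1v+v^2R(v),\qquad R(v)=\left\langle\frac{\Delta^2}{{\cal T}^2({\cal T}-v\Delta)}\right\rangle .
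\end{equation}
The Cauchy--Schwarz inequality gives $2R'^2\le RR''$, so $1/R$ is concave. It lies above its chord and below its tangent at $v=1$. Hence
\begin{equation}
\frac{R(1)}{1+\gamma_t(1-v)}\le R(v)\le\frac{R(1)}{1+\gamma_c(1-v)},\qquad
\gamma_c=\frac{R(1)}{j_2}-1,\qquad\gamma_t=\frac{R'(1)}{R(1)},
\end{equation}
with $R(1)=J(1)-j_0-j_1$ and $R'(1)=J'(1)-j_1-2R(1)$.

The inputs are collected in Table \ref{tab}. The $j_k$ become integrals of rational functions once we use
\begin{equation}
\frac1{{\cal T}^{k+1}}=\int_0^\infty dr\,\frac{r^k}{k!}\,e^{-r{\cal T}},\qquad
\langle u^ke^{-rt}\rangle=\frac{k!}{(1+r)\cdots(k+1+r)} .
\end{equation}
The values at $v=1$ are $J(1)=\langle1/{\cal U}\rangle$ and $J(1)+J'(1)=\langle{\cal T}/{\cal U}^2\rangle$. The latter follows from $\int_0^1du\,t/(u+r)=\Li[1/(1+r)]$.

\begin{table}[h]
\caption{Inputs for the bounds on $c(\rho)$. The last three rows are rounded.}
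\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\rho=1$ & $\rho=2$\\ \hline
$j_0$ & $1$ & $\ln2$\\
$j_1$ & $3-4\ln2$ & $\frac53\ln2-1$\\
$j_2$ & $9-20\ln2+\frac92\ln3$ & $\frac{27}{5}\ln3-\frac{19}{15}\ln2-5$\\
$J(1)$ & $2\ln2$ & $\frac32\ln3-\ln2$\\
$J(1)+J'(1)$ & $\frac{\pi^2}{6}+\ln^22$ & $\frac{\pi^2}{4}-\frac12\Li(\frac13)-\Li(\frac23)$\\
$R(1)$ & $0.15888$ & $0.10638$\\
$\gamma_c$ & $0.966$ & $0.951$\\
$\gamma_t$ & $1.220$ & $1.206$\\
\end{tabular}
\end{ruledtabular}
\end{table}

All four values of $\gamma$ lie in $[0.95,1.23]$. On this interval the elementary integral $\int_0^1dv\,(1+v)v^2/[1+\gamma(1-v)]$ lies between $0.468$ and $0.489$. Multiplying by $R(1)$ and adding $\frac32j_0+\frac56j_1$, we find
\begin{equation}
1.7638<c_1<1.7673,\qquad1.2188<c_2<1.2212 .
\end{equation}

For $N_c=3$ and up, down and strange quarks, Eq. (\ref{lead}) becomes
\begin{equation}
P_3\simeq-\frac{\alpha_s^2\,eB}{12\pi^4}\left[2c_1\mu_u^2-4c_2\,\mu_u(\mu_d+\mu_s)+c_1(\mu_d+\mu_s)^2\right].
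\label{uds}
\end{equation}
The flavors, which are independent through two loops, are now coupled. The off-diagonal susceptibilities $\chi_{ff'}=\partial^2P/\partial\mu_f\partial\mu_{f'}$ are
\begin{equation}
\chi_{ud}=\chi_{us}=\frac{c_2\,\alpha_s^2}{3\pi^4}\,eB,\qquad\chi_{ds}=-\frac{c_1\,\alpha_s^2}{6\pi^4}\,eB .
\end{equation}

Setting all $\mu_f=\mu$ gives Eq. (\ref{intro}), with $\kappa=(3c_1-4c_2)/6$. For $\alpha_s=0.3$ this term changes the pressure by less than $0.1\%$. Its smallness is partly due to a cancellation between charges of opposite sign. The term $l=2$ has no such cancellation, so the full expression (\ref{dilog}) should be used unless $\mu^2/eB$ is very small.

\subsection{Gluon screening}

The LLL quark loop screens one gluon polarization. For $K^2\ll b_f$ the leading part of the vacuum self-energy is \cite{MS,LLLpol}
\begin{equation}
\Pi_{\rm vac}^{\mu\nu}=m_g^2\,e^\mu e^\nu,\qquad m_g^2=\frac{\alpha_s}{\pi}\sum_fb_f ,
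\end{equation}
where $e$ is the unit vector in the $(4,z)$ plane orthogonal to $K$. At $B=0$, screening produces a term $\alpha_s^2\ln\alpha_s$ \cite{FM}. We now show that it does not do so here.

Dressing the gluon lines adds $-\zeta e^\mu e^\nu/K^2$ to $D$, with $\zeta=m_g^2/(K^2+m_g^2)$. The dressed propagator is rotation invariant, so terms linear in $\delta\Pi$ still vanish. Since $e_+e_-=-1$, the term $k^\sigma k^{-\sigma'}$ in Eq. (\ref{FF}) is multiplied by $1-\zeta/2$. For $l=1$ this amounts to
\begin{equation}
1-v^2\;\to\;\left(1-\frac{\zeta v}{2}\right)^2-v^2\left(1-\frac\zeta2\right)^2=(1-v)(1+v-\zeta v).
\end{equation}
The pressure changes by $(d_A\alpha_s^2/16\pi^4)\int dv\,dK^2\,v\,\zeta\,W_1^2$. The range $m_g^2\ll K^2\ll eB$, where $W_1\simeq\frac12\sum_fs_f\mu_f$, gives
\begin{equation}
\delta P_{\rm ring}=\frac{d_A\,\alpha_s^3}{128\pi^5}\Big(\sum_fb_f\Big)\Big(\sum_fs_f\mu_f\Big)^2\ln\frac1{\alpha_s}+O(\alpha_s^3).
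\label{log}
\end{equation}
The terms $l\geq2$ carry extra powers of $K^2$ and give no logarithm. Screening therefore leaves Eq. (\ref{dilog}) intact.

Equation (\ref{log}) comes from two Hall terms (\ref{Hall}) and one insertion of $m_g^2$. We expect it to be the whole $\alpha_s^3\ln\alpha_s$ term, but we have not analyzed the other four-loop diagrams and claim it only for the ring sum.

\section{Magnetic bag model and the speed of sound}
\label{sec:bag}

Let ${\cal D}=\sum_f\mu_f\,\partial/\partial\mu_f$, and let the constant ${\cal B}_{\rm eff}$ collect the density-independent terms at fixed $B$. The total pressure is $P_{\rm tot}=P_{\rm free}+P_3-{\cal B}_{\rm eff}$, and the energy density is $\epsilon={\cal D}P_{\rm tot}-P_{\rm tot}$. Therefore
\begin{equation}
P_{\rm tot}=\epsilon-2{\cal B}_{\rm eff}-({\cal D}-2)P_3 .
\end{equation}
Without the last term this is the magnetic bag model of Ref. \cite{FPR}. The term $l=1$ is quadratic in the $\mu_f$ and drops out. It changes the density at given chemical potential, but not the relation between pressure and energy density.

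The longitudinal speed of sound, at fixed $B$ and fixed ratios of the chemical potentials, is $c_s^2={\cal D}P_{\rm tot}/{\cal D}\epsilon$. To order $\alpha_s^2$,
\begin{equation}
1-c_s^2=\frac{{\cal D}({\cal D}-2)P_3}{2P_{\rm free}} .
\end{equation}
In Eq. (\ref{dilog}), ${\cal D}$ acts as $2z\partial_z$, and
\begin{equation}
{\cal D}({\cal D}-2)\Li(z)=4h(z),\qquad h(z)=\frac z{1-z}+\ln(1-z).
\end{equation}
We obtain
\begin{equation}
1-c_s^2=\frac{d_A\alpha_s^2}{32\pi^4P_{\rm free}}\sum_{f,f'}b_fb_{f'}\int_0^\infty\frac{dx\,dy}{x^2}\sum_{n,n'}w^f_n\,w^{f'}_{n'}\left[h(-z)+v^2h(z)\right].
\label{cs}
\end{equation}
Since $h(0)=0$ and $h'(z)=z/(1-z)^2$, the function $h$ is positive for every $z<1$ other than zero. Hence \emph{$c_s<1$ at order $\alpha_s^2$, at every nonzero density in the domain (\ref{domain}) and for any charges and flavor composition}. This is also a test of the calculation. The free gas sits exactly at the causal limit, so the opposite sign would have violated causality.

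At small $\mu^2/eB$ only the term $l=2$ matters. Jensen's inequality for the weights $w_n$ gives $G_2\ge(K^2+2b)^{-2}$, and the remaining integrals are elementary. For symmetric three-flavor matter, to leading order in $\mu^2/eB$,
\begin{equation}
1-c_s^2\;\geq\;\frac83\left(6\ln2-\frac{91}{24}\right)\left(\frac{\alpha_s}{\pi}\right)^2\frac{\mu^2}{eB}\;\simeq\;0.98\left(\frac{\alpha_s}{\pi}\right)^2\frac{\mu^2}{eB}.
\end{equation}

\section{Equation of state with physical quark masses}
\label{sec:mass}

To make contact with Ref. \cite{FPR}, we now add the mass dependence of the first two orders. This step only assembles published results. Let $m$ be the $\overline{\rm MS}$ mass at the scale $\bar\Lambda$, take $m<\mu<\sqrt{m^2+2b}$, and write $\mu=m\cosh\theta_F$ and $P_F=m\sinh\theta_F$.

The two-loop diagram has a term with two cut lines and a term with one. The first involves only occupied states, so its LLL form is exact. It is the term with two step functions in Eq. (8) of Ref. \cite{FPR}. In terms of the rapidity difference $\vartheta$ of the two quarks, its kernel is
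\begin{equation}
{\cal E}(\vartheta)=\int_0^\infty\frac{dy\;e^{-y/2b}}{y+4m^2\sinh^2(\vartheta/2)} .
\end{equation}

The second term is the vacuum energy shift $m\,\delta m/E$ of an LLL quark, integrated over the Fermi sea. Gluons are electrically neutral, so $\delta m$ is the QED shift with $\alpha\to C_F\alpha_s$, where $C_F=d_A/2N_c$. With all intermediate levels included, the shift relative to the zero-field pole mass is $C_F\alpha_smI/4\pi$. Here $I$ is the Demeur--Jancovici integral \cite{Jancovici} (Eq. (46) of Ref. \cite{Machet}, after a change of variables),
\begin{equation}
I=2\int_0^\infty\!dt\int_0^1\!du\;e^{-tum^2/2b}\left[\frac{1+ue^{-t}}{t(1-u)+u(1-e^{-t})}-\frac{1+u}{t}\right].
\end{equation}
The pole mass exceeds $m$ by $(C_F\alpha_sm/4\pi)[4+3\ln(\bar\Lambda^2/m^2)]$ \cite{Tarrach}. Collecting all terms,
\begin{align}
P=P_3+\sum_f\frac{N_cb_f}{4\pi^2}\bigg\{&\mu P_F-m^2\theta_F\nonumber\\
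&-\frac{C_F\alpha_s}{2\pi}\,m^2\bigg[\theta_F\Big(4+3\ln\frac{\bar\Lambda^2}{m^2}+I\Big)-\int_0^{2\theta_F}\!d\vartheta\,(2\theta_F-\vartheta)\,{\cal E}(\vartheta)\bigg]\bigg\}_f .
\label{full}
\end{align}

This expression is exact in the masses at one and two loops, and it has the massless three-loop term. We have $\partial_m(\mu P_F-m^2\theta_F)=-2m\theta_F$ and $d\ln m/d\ln\bar\Lambda^2=-3C_F\alpha_s/4\pi$, so it is independent of $\bar\Lambda$ at order $\alpha_s$. The LLL part of $\delta m$ is ultraviolet finite and lacks the explicit logarithm. The scale dependence of order $\alpha_s$ in the LLL result is thus removed by the higher levels.

The two-loop term is proportional to $m^2$, up to logarithms. For up and down quarks it is very small, and $P_3$ is the leading effect of the interactions. For the strange quark it must be kept along with $P_3$. We have not computed the mass dependence at three loops. Gluon screening first affects the mass terms at that order, and it should matter when $\mu^2\lesssim m_g^2$.

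\section{Summary and outlook}
\label{sec:outlook}

We have computed the order-$\alpha_s^2$ pressure of cold and massless quark matter in a magnetic field, with all virtual Landau levels, for all chemical potentials below the first excited level. Boost invariance along the field leaves a single diagram, the exchange of two gluons between quarks moving in opposite directions. Equation (\ref{dilog}) gives its value.

This adds one loop order to the chiral limit of Ref. \cite{FPR}, removes the LLL approximation, and widens the range of validity from $\mu_q\ll\sqrt{eB}$ to $\mu_f^2<2q_fB$. The new term is small in very strong fields, which supports the good convergence anticipated there. It is nevertheless invisible in the LLL approximation, it couples the flavors, and it makes the speed of sound subluminal.

At fixed 't Hooft coupling, $P_3/P_{\rm free}$ is of order $1/N_c$. This agrees with the free-quark equation of state found in a holographic model at large $N_c$ and strong field \cite{TS}, and suggests that the cancellation of single-quark-loop diagrams persists at higher orders. With several quark loops the selection rule will need care at higher orders, because $P_3$ shifts the Fermi points.

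Three problems remain open here: the three-loop mass terms, the complete four-loop term, and the three-loop pressure with excited levels occupied. The last is needed for the fields expected in magnetars, where Eq. (\ref{domain}) does not hold.

\end{document}
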